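# A short proof of entropy monotonicity in Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bernstein and Bhattacharya that the Colding–Minicozzi $\kappa$-entropies do not increase along mean curvature flow in a Cartan–Hadamard manifold. The key observation is that the hyperbolic heat kernel is completely monotone in $\cosh r$. Its "superconvexity" then follows in every dimension from the Cauchy–Schwarz inequality. We also show that either of the two hypotheses at infinity used in the original proof suffices on its own.

## 1. The theorem

For $\kappa\ge0$, let $K_{n,\kappa}(\tau,r)$ be the heat kernel, at time $\tau$ and distance $r$, of the simply connected $n$-dimensional space form of curvature $-\kappa^2$. Let $(M,g)$ be a Cartan–Hadamard manifold. The *$\kappa$-entropy* of an $n$-dimensional submanifold $\Sigma\subset M$ is
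$$\lambda^\kappa_g[\Sigma]=\sup_{x_0\in M,\ \tau>0}\int_\Sigma K_{n,\kappa}\bigl(\tau,d(x,x_0)\bigr)\,d\mathrm{Vol}_\Sigma(x).$$
As in [BB], a *locally smooth mean curvature flow* is a family of properly embedded submanifolds that is a classical, possibly empty, mean curvature flow near each point of space-time.

**Theorem 1.** *Let $\sec_g\le-\kappa_0^2$ and $0\le\kappa\le\kappa_0$. Let $\Sigma_t\subset M$, $t\in[t_1,t_2]$, be a locally smooth mean curvature flow of dimension $n$ and any codimension. Suppose that for some $o\in M$ at least one of the following holds.*

- **(V)** *There is $N$ with $\mathrm{Vol}(\Sigma_t\cap B_R(o))\le Ne^{NR}$ for all $R$ and $t$.*
- **(R)** *There is $\Lambda$ with $\mathrm{Ric}_g\ge-\Lambda^2g$ along all geodesic segments from $o$ to points of the flow.*

*Then $\lambda_g^\kappa[\Sigma_{t_2}]\le\lambda_g^\kappa[\Sigma_{t_1}]$.*

Classical flows of closed submanifolds satisfy (V). In particular, $\lambda^0_g$ is non-increasing along them in every Cartan–Hadamard manifold.

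### Relation to the original statement

The main theorem of [BB], Theorem 1.1 there, assumes both exponential volume growth and "$\mathrm{Ric}_g\ge-\Lambda^2g$ on $\Sigma_t$". Its proof implicitly uses the first hypothesis uniformly in time, to discard a space-time error integral. It uses the second along the geodesics reaching $\Sigma_t$, to apply Laplacian comparison. These are (V) and (R), and Theorem 1 needs only one of them.

The wording in [BB] also allows both hypotheses to be read weakly at once, with $N$ depending arbitrarily on $t$ and the Ricci bound imposed only at points of $\Sigma_t$. On that reading the statement is false. The appendix gives a counterexample; it plays no part in the proof of Theorem 1.

### Previous proofs

The Euclidean case is due to Colding and Minicozzi [CM], using Huisken's monotonicity formula [H]. Bernstein [B] reduced the hyperbolic case to the *superconvexity* of the heat kernel, that is, the convexity of $\log K_{n,1}$ as a function of $\cosh r$. He proved this for $n\le3$ and conjectured it for all $n$.

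Zhang [Z] proved the conjecture by combining four ingredients:

- Bernstein's descent from dimension $n+1$ to $n$;
- the Davies–Mandouvalos description [DM] of the odd-dimensional kernels by polynomials in derivatives of $r/\sinh r$;
- an inequality of Yu and Zhao [YZ1] for these derivatives;
- a term-by-term computation with the polynomials.

Bernstein and Bhattacharya quote Zhang's theorem and combine it with comparison geometry and a cutoff argument. This is the simplest earlier proof that I know.

### What is new

Step 1 below replaces the whole superconvexity argument by a few lines, with no explicit kernel formulas and no distinction between odd and even dimensions. It gives the non-strict inequality, which is all that the theorem needs. Step 2 is the computation of [H, B, BB], shortened by working in the same variable. Step 3 uses standard types of cutoff (compare [E]), chosen so that the two hypotheses at infinity separate.

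## 2. Proof of Theorem 1

Besides the first variation formula and the Hessian and Laplacian comparison theorems, we use two classical facts about the model kernels. The first is Millson's identity
$$\partial_rK_{n,\kappa}=-2\pi e^{n\kappa^2\tau}\,\frac{\sinh\kappa r}{\kappa}\,K_{n+2,\kappa}.\tag{1}$$
See [DM], or [YZ2, Theorem 2.1] for a short proof by differentiating the heat equation. Expressions at $\kappa=0$ are understood as limits. The second is Gaussian decay [DM, Theorem 3.1]: for $\tau$ in a compact subset of $(0,\infty)$ there are $C,c>0$ with
$$0<K_{n,\kappa}(\tau,r)\le Ce^{-cr^2}.\tag{2}$$

### Step 1. The kernel is log-convex

Put $\sigma(r)=(\cosh\kappa r-1)/\kappa^2$ and write $K_{n,\kappa}(\tau,r)=k_n(\tau,\sigma(r))$. Primes on $k_n$ denote derivatives in its second variable. Identity (1) says
$$k_n'=-2\pi e^{n\kappa^2\tau}k_{n+2}.$$
Fix $\tau$. Then $f_j=(-1)^jk_n^{(j)}$ is a positive multiple of $k_{n+2j}$. So every $f_j$ is positive and continuous on $[0,\infty)$ and tends to $0$ at infinity. Hence $f_j(s)=\int_0^\infty f_{j+1}(s+z)\,dz$. Iterating, with Tonelli's theorem,
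$$(m-j)!\,f_j(s)=\int_0^\infty z^{m-j}f_{m+1}(s+z)\,dz\qquad(0\le j\le m).$$
By Cauchy–Schwarz, the cases $j=0,1,2$ give $f_1^2\le\frac{m}{m-1}f_0f_2$. Let $m\to\infty$. Writing $k=k_n$, we obtain
$$k'<0,\qquad k''\ge (k')^2/k.\tag{3}$$
This is the classical fact that completely monotone functions are log-convex; see [W].

### Step 2. A pointwise inequality

Fix $x_0\in M$ and $t_0>t_2$. Let $\rho=d(\cdot,x_0)$, and define the smooth functions
$$u=\sigma(\rho),\qquad \Phi=k(t_0-t,u)=K_{n,\kappa}(t_0-t,\rho).$$
We have $|\nabla u|=\sigma'(\rho)$. Since $\sec_g\le-\kappa^2$, Hessian comparison gives $\nabla^2u\ge\cosh(\kappa\rho)\,g$. Equality holds in the model space, so the heat equation there reads
$$\partial_\tau k=\sigma'(r)^2k''+n\cosh(\kappa r)\,k'.$$

Let $\top$ and $\perp$ denote components tangent and normal to $\Sigma_t$, and let $\operatorname{tr}_\Sigma$ be the trace over $T\Sigma_t$. Using the two inequalities of (3) in turn,
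$$\operatorname{tr}_\Sigma\nabla^2\Phi=k''|\nabla^\top u|^2+k'\operatorname{tr}_\Sigma\nabla^2u
\le\partial_\tau k-k''|\nabla^\perp u|^2
\le-\partial_t\Phi-\frac{|\nabla^\perp\Phi|^2}{\Phi}.$$

Let $H$ be the mean curvature vector, and put $D_t=\partial_t+H\cdot\nabla$ and $W=H-\nabla^\perp\Phi/\Phi$. Since $\Delta_\Sigma=\operatorname{tr}_\Sigma\nabla^2+H\cdot\nabla$ on ambient functions, completing the square gives
$$(D_t+\Delta_\Sigma-|H|^2)\Phi\le-|W|^2\Phi.$$
Therefore, for every compactly supported $C^2$ function $\psi\ge0$ on $[t_1,t_2]\times M$, the first variation formula gives
$$\frac{d}{dt}\int_{\Sigma_t}\psi\Phi\le\int_{\Sigma_t}\Bigl(\Phi\,D_t\psi-\psi\,\Delta_\Sigma\Phi-\psi\Phi|W|^2\Bigr).\tag{4}$$

### Step 3. Removing the cutoff

We claim that
$$\int_{\Sigma_{t_2}}\Phi\le\int_{\Sigma_{t_1}}\Phi.\tag{5}$$
By Fatou's lemma, it suffices to find cutoffs $0\le\psi_R\le1$ that tend to $1$ pointwise as $R\to\infty$, and for which the right side of (4) is at most $o(1)$, uniformly in $t$.

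*Under (V).* Take $\psi_R=\eta^2$, where $\eta:M\to[0,1]$ is smooth, equals $1$ on $B_R(x_0)$, vanishes outside $B_{R+2}(x_0)$, and has $|\nabla\eta|\le1$. Integrate by parts once and use $\Phi H+\nabla^\top\Phi=\nabla\Phi+\Phi W$. The right side of (4) becomes
$$\int_{\Sigma_t}\Bigl(2\eta\nabla\eta\cdot(\nabla\Phi+\Phi W)-\eta^2\Phi|W|^2\Bigr)
\le\int_{\Sigma_t}\Bigl(2|\nabla\eta||\nabla\Phi|+|\nabla\eta|^2\Phi\Bigr).$$
By (1), (2) and (V), this is at most $Ce^{CR-cR^2}$, which tends to $0$.

*Under (R).* The function $v=1+d(\cdot,o)^2$ is smooth, proper and convex. Convexity and Laplacian comparison give a constant $a$ such that
$$\operatorname{tr}_\Sigma\nabla^2v\le\Delta_Mv\le av\quad\text{on the flow.}$$
Since $D_t-\Delta_\Sigma=\partial_t-\operatorname{tr}_\Sigma\nabla^2$, the function $w=e^{at}v/R$ satisfies $(D_t-\Delta_\Sigma)w\ge0$. Take $\psi_R=\chi(w)$ with $\chi(s)=\max(1-s,0)^3$. Then
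$$(D_t-\Delta_\Sigma)\psi_R=\chi'(w)\,(D_t-\Delta_\Sigma)w-\chi''(w)|\nabla^\top w|^2\le0.$$
Integrating by parts twice shows that the right side of (4) is non-positive.

This proves (5). Given $\tau>0$, choose $t_0=t_2+\tau$. Then (5) gives
$$\int_{\Sigma_{t_2}}K_{n,\kappa}(\tau,\rho)\le\int_{\Sigma_{t_1}}K_{n,\kappa}(\tau+t_2-t_1,\rho)\le\lambda_g^\kappa[\Sigma_{t_1}].$$
Taking the supremum over $x_0$ and $\tau$ proves Theorem 1. ∎

## Appendix. The two hypotheses cannot both be read weakly

This appendix only justifies the form of the hypotheses in Theorem 1. Its notation is independent of Section 2.

**Proposition 2.** *There are a Cartan–Hadamard $4$-manifold and a locally smooth mean curvature flow of complete curves $\Sigma_s$, $0\le s\le1$, with the following properties. Each $\Sigma_s$ has at most linear volume growth, the ambient curvature is bounded on $\bigcup_s\Sigma_s$, and $\lambda^0[\Sigma_0]<\lambda^0[\Sigma_1]$.*

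As in [BB, Remark 5.5], circles will come in from infinity in finite time. To keep the ambient curvature bounded on them, we coil them at ever higher frequencies. This use of frequencies is inspired by Jones's complete bounded complex curve [J].

### A.1. The surface swept out by the circles

Given real functions $(k,b,c,w)$ of $t$ with $k\ge1$, consider a surface $S$ with metric
$$g_S=k^2dt^2+f^2d\theta^2,\qquad \dot f=k^2f.$$
The circles $t=\mathrm{const}$ have curvature vector $-\partial_t$. Put $T=f^{-1}\partial_\theta$ and $\nu=k^{-1}\partial_t$. Give the bundle $E=S\times\mathbb C$ the connection $D=d+iwf\,d\theta$, and define a symmetric $E$-valued form by
$$B(T,T)=0,\qquad B(T,\nu)=ib,\qquad B(\nu,\nu)=c.$$
Write ${}'=k^{-1}\partial_t$. The Gauss, Codazzi and Ricci equations for a surface in $\mathbb H^4$ with these data are $\mathcal E=0$, where
$$\mathcal E=(k'+k^2-b^2-1,\quad kc-wb,\quad b'+2kb-wc,\quad w'+kw+bc).$$

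Exact solutions come from the curves $(x_0,x_1e^{i\theta},x_2e^{i\omega\theta})$ in the hyperboloid model, flowing backward. Put $x_0^2=1+x_1^2+x_2^2$ and $F^2=x_1^2+\omega^2x_2^2$, and solve
$$\dot x_1=x_1(1+F^{-2}),\qquad\dot x_2=x_2(1+\omega^2F^{-2}).\tag{6}$$
Define
$$k^2=1+\frac{x_1^2+\omega^4x_2^2}{F^4},\quad b=\frac{\omega(\omega^2-1)x_1x_2}{kF^4},\quad w=\frac{\omega x_0}{kF^2},\quad c=\frac{wb}k.\tag{7}$$
Then $\dot x_0=x_0$, $\dot F=k^2F$ and $k^2+b^2+w^2=1+(1+\omega^2)/F^2$. Differentiating (7) with these identities gives $\mathcal E=0$.

Call the data *planar* if $b=c=w=0$ and $k^2=1+x^{-2}$, where $x>0$ solves $\dot x=x+1/x$. Then $f/x$ is constant. Changing the trivialization of $E$ by $e^{im\theta}$, $m\in\mathbb Z$, replaces $w=0$ by $m/f$. So planar data are equivalent to (7) with $x_1=x$ and $x_2\equiv0$, for arbitrarily large $\omega$.

**Claim.** *Let $\varepsilon,\ell>0$. Data that are planar up to $t=0$ extend over $[0,\ell]$ so that $|\mathcal E|<\varepsilon$, the data are planar near $t=\ell$, and $\int_0^\ell k\,dt\ge\sqrt\ell$.*

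*Proof.* Take such an $\omega$, very large, and solve (6) with $x_1(0)=a:=x(0)$ and $x_2(0)=e^{-\omega}$. Since $F\ge a$, we have $x_2=O(e^{-\omega})$ on $[0,\omega^{-2}]$. On this interval the data (7) differ in $C^1$ from those with $x_2\equiv0$ by $O(\omega^Ce^{-\omega})$. Pass from the latter to the former with a cutoff on this interval. The resulting $\mathcal E$ tends to $0$ as $\omega\to\infty$.

Next, (6) gives
$$e^{-t}x_2=e^{-\omega}(e^{-t}x_1/a)^{\omega^2}.$$
The left side is at most $x_0(0)$, and $e^{-t}x_1\ge a$. Hence, as $\omega\to\infty$, we have $x_1\to ae^t$ and
$$x_2^2=x_0^2-1-x_1^2\longrightarrow e^{2t}-1.$$
By (6) and (7), the data converge in $C^1_{\rm loc}((0,\ell])$ to the planar data with $x^2=e^{2t}-1$. Pass to these with a cutoff on $[\ell/2,\ell]$; again $\mathcal E\to0$. The limit satisfies $k\ge(2t)^{-1/2}$, so Fatou's lemma gives the length bound for large $\omega$. ∎

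Start with a hyperbolic disc with centre $o$, with $B=0$ and the trivial connection. Apply the claim successively with $\ell=j^{-2}$, $j=1,2,\dots$. Since $\sum j^{-1}=\infty$, we obtain a complete surface $S\cong\mathbb R^2$, carrying $(E,D,B)$ with $|\mathcal E|<\varepsilon$. Since $\sum j^{-2}<\infty$, the coordinate $t$ tends to a finite value $t_\infty$ at infinity.

### A.2. The ambient manifold

Let $\pi:E\to S$ be the projection, and define $A_y$ by $\langle A_yX,Y\rangle=\langle B(X,Y),y\rangle$. On $\{|y|<2\}\subset E$ put
$$g_0=|(I-A_y)d\pi|^2+|y|^2|d\pi|^2+(1-|y|^2/4)^{-2}|Dy|^2.$$
The zero section $S$ has second fundamental form $B$ and normal connection $D$. The fibres are hyperbolic. They are totally geodesic because horizontal transport between them is isometric.

Horizontal lifts are Jacobi fields along radial geodesics. This gives $R(X,e,e,X)=-|X|^2$ for $X\in TS$ and unit normals $e$. The remaining curvature components along $S$ are determined by the Gauss, Codazzi and Ricci equations and the Bianchi identity. So along $S$ the curvature tensor is within $C|\mathcal E|$ of that of $\mathbb H^4$, with $C$ absolute. Fix $\varepsilon$ so that $-2\le\sec_{g_0}\le-\frac12$ along $S$.

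Put $\beta=1+|B|^2$ and $h=4\beta(f^2d\theta^2+\beta k^2dt^2)$. Near $o$ this is $4g_S$. For a smooth function $\delta:S\to(0,1)$, pull $h$ and $\delta$ back to $E$ and set
$$M=\{|y|<\delta\},\qquad\phi=|y|^4/\delta^3,\qquad g=g_0+\phi h.$$

**Claim.** *If the $2$-jet of $\delta$ is small enough, locally on $S$, then on $M$:*

1. *$g\ge\frac12\pi^*g_S$;*
2. *$\sec_g<0$;*
3. *$\nabla^2\phi\ge|\nabla^2\delta|\,g$ wherever $|y|\ge\delta/2$.*

*Proof.* Property 1 is clear. The others depend only on the point and on the $2$-jet of $\delta$ there. By compactness, it suffices to verify them eventually along sequences in which this jet tends to $0$, $\pi(y)\to p$, and $y/\delta\to z\in E_p$. We may assume that the planes and unit vectors being tested also converge.

Use coordinates given by an orthonormal frame of $E$. Then $\phi\to0$ and $d\phi\to dL$, where $L(y)=4|z|^2\langle z,y\rangle$. The coordinate Hessian of $\phi$ is $Q+o(1)$, where
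$$Q\ge4\delta^{-3}|y|^2\,\bigl|dy-(y/\delta)\,d\delta\bigr|^2.$$
Put $\bar g=g_0+Lh$ near $p$. Curvature is affine in the second derivatives of the metric, so
$$R_g(X,Y,Y,X)=R_{\bar g}(X,Y,Y,X)\big|_p-\tfrac12|X\otimes Y-Y\otimes X|^2_{Q\otimes h}+o(1).$$
If $z=0$, then $\bar g=g_0$ and property 2 follows. If $z\ne0$, the middle term tends to $-\infty$ unless the limiting plane is $E_p$ or $T_pS$.

On $E_p$ the curvature of $\bar g$ is $-1$, since the fibres remain totally geodesic. For $T_pS$, put $e=z/|z|$, $\mu=2|z|^3$ and $\gamma=\langle A_e\nu,\nu\rangle$. Passing from $g_0$ to $\bar g$ replaces $A_e$ by $A_e-\mu h$ and leaves $A_{ie}$ unchanged. By the Gauss equation and $B(T,T)=0$, the curvature of $T_pS$ increases by
$$\det A_e-\det(A_e-\mu h)=(4\beta\mu)\gamma-\beta(4\beta\mu)^2\le\frac{\gamma^2}{4\beta}\le\frac14.$$
It therefore stays negative, which proves property 2.

Finally, $\nabla^2\delta\to0$ and $\nabla^2\phi=Q+\nabla_{\bar g}^2L+o(1)$. Suppose $|z|\ge\frac12$. Then $Q\to\infty$ on vectors whose limit is not in $T_pS$. On $T_pS$ we have $\nabla_{\bar g}^2L=2\mu(\mu h-A_e)$, which is positive definite because $\mu h\ge\beta g_S$. This proves property 3. ∎

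Such a $\delta$ exists: sum a locally finite, compactly supported partition of unity with sufficiently small positive coefficients. We may take $\delta$ constant near $o$.

Let $\chi$ be smooth and convex on $[0,1)$, zero on $[0,\frac1{16}]$, and equal to $(1-q)^{-1}$ near $q=1$. Put $q=\phi/\delta$ and $u=\delta\chi(q)$. Since $0\le q\chi'-\chi\le\chi'$, property 3 gives
$$\nabla^2u=\delta\chi''\,dq^2+\chi'\nabla^2\phi-(q\chi'-\chi)\nabla^2\delta\ge0.$$
The metric $\tilde g=e^{2u}g$ is negatively curved, because for every plane $P$,
$$e^{2u}\sec_{\tilde g}(P)=\sec_g(P)-\operatorname{tr}_P\nabla^2u-|(\nabla u)^{P^\perp}|^2<0.$$

It is also complete. By property 1, a path of finite length stays over a compact subset of $S$. Over such a set, $|dq|_g$ is bounded and $e^u\ge\mathrm{const}/(1-q)$, so the path cannot approach $q=1$. Since $M\cong\mathbb R^4$, the manifold $(M,\tilde g)$ is Cartan–Hadamard. Along $S$, the metrics $\tilde g$ and $g_0$ have the same $2$-jet.

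### A.3. The flow

Since $B(T,T)=0$, the circles $C_s=\{t=t_\infty-s\}\subset S$, $0<s\le1$, move by mean curvature in $M$. They leave every compact set as $s\downarrow0$, and the ambient curvature is bounded on them.

The fibre over $o$ is totally geodesic for $\tilde g$, since $\delta$ is constant near $o$. Let $\Gamma$ be a complete geodesic through $o$ in this fibre. It misses every $C_s$. The ambient curvature is bounded on $\Gamma$, because $e^{-2u}$ decays there faster than any power of $1-q$.

Set $\Sigma_0=\Gamma$, and $\Sigma_s=\Gamma\cup C_s$ for $s>0$. This is a locally smooth flow, and each slice has linear volume growth.

If $r$ is arclength on $\Gamma$ measured from the point nearest to a given $x_0\in M$, then $d(x_0,\Gamma(r))\ge|r|$. Equality holds when $x_0\in\Gamma$. Hence $\lambda^0[\Sigma_0]=1$. Centring the kernel at $o$ gives $\lambda^0[\Sigma_1]>1$. This proves Proposition 2. ∎
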